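\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Pcal}{\mathcal{P}}
\newcommand*{\Lcal}{\mathcal{L}}
\newcommand*{\Acal}{\mathcal{A}}
\newcommand*{\Jcal}{\mathcal{J}}
\newcommand*{\GG}{\mathscr{G}}
\newcommand*{\LL}{\mathscr{L}}
\newcommand*{\SpecEnt}{\mathscr{I}}
\newcommand*{\La}{\Lambda}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\1}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[A short proof of the de Bruijn identity]{Reversible birth-and-death dynamics in continuum:\\ a short proof of the de Bruijn identity}
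\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jahnel, K\"oppl, Steenbeck and Zass on interacting birth-and-death dynamics in $\R^d$. It states that the specific relative entropy with respect to a Gibbs point process is dissipated at a rate equal to the specific Fisher information, and that this rate never vanishes unless the initial law is Gibbs. We obtain the first statement from the chain rule, applied to the forward equation in a bounded window, and the second from Gr\"onwall's inequality. No pointwise bounds on local densities are needed. Besides the regular initial laws of the original theorem, the proof therefore covers all translation-invariant initial laws of finite specific relative entropy.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Gibbs point process describes a continuum particle system in equilibrium. Its simplest dynamics lets each particle die at rate one, and creates new particles at a rate given by the Boltzmann factor of their energy cost. This paper concerns the rate at which such a system loses free energy when it is started out of equilibrium.

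\subsection{Infinite-volume dynamics and entropy dissipation}

For a reversible Markov chain on a finite set, the relative entropy with respect to equilibrium decreases at a rate given by the modified Fisher information. This is de Bruijn's identity, and its proof is the chain rule. For infinite systems one has to work per unit volume. On the lattice this method goes back to Holley~\cite{Hol71}, and Handa~\cite{Han96} expressed the entropy production per site through relative entropies.

In the continuum, the non-interacting identity is due to Dello Schiavo, Herry and Suzuki~\cite{DHS24} and, per unit volume, to Huesmann and Stange~\cite{HS25}. For interacting systems, Jahnel, K\"oppl, Steenbeck and Zass proved an inequality in~\cite{JKSZ25}. In~\cite{JKSZ26} they proved the identity for regular initial laws, together with the fact that equilibrium is not reached in finite time. More recently, Erbar, Huesmann and Stange~\cite{EHS26} gave an identity for laws with a density with respect to the reversible measure, and a gradient-flow theory per unit volume for repulsive interactions under a Dobrushin-type condition.

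To our knowledge, the only proof of the identity per unit volume that allows for phase coexistence is the one in~\cite{JKSZ26}. It builds time-differentiable versions of the local densities from continuity estimates for the process, correlation functions and Janossy densities. It then establishes the uniform integrability needed to differentiate the entropy. Finally, it excludes convergence in finite time by bounding all powers of the generator and expanding the semigroup in a power series.

\subsection{Contributions of this work}

We prove the main theorem of~\cite{JKSZ26} without any of these steps, using two observations.

First, the process seen in a bounded window is not Markov, but its law solves the forward equation of a birth-and-death process whose rate is the conditional expectation of the true rate given the window. This equation already writes the local density as a time integral in $L^1$. The ordinary chain rule then applies, and the effect of the outside is an explicit boundary term.

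Second, the distance between the evolved law and a Gibbs measure can be measured in total variation on sets of a given \emph{volume}, whatever their shape. One application of the generator adds at most one ball to such a set. This yields a Gr\"onwall inequality that can be run in both directions of time.

The proof needs neither continuity of the rates nor regularity of the initial law. In particular, it turns the inequality of~\cite{JKSZ25} into an equality for all translation-invariant initial laws of finite specific relative entropy.

Several ideas are borrowed. Replacing coefficients by conditional expectations is known as Markovian projection, see~\cite{Gyo86} for diffusions. Truncation is a standard way to prove entropy identities, cf.~\cite[Lemma~5.10]{EHS26}. The splitting of the entropy production into a bulk term, written with Palm measures, and a boundary term is that of~\cite{JKSZ26}, which follows~\cite{Han96}. Our Gr\"onwall argument is a variant of Ovsyannikov's method, which was applied to the correlation functions of continuum Glauber dynamics in~\cite{FKK13}. For lattice spin flips, injectivity of the evolution was proved in~\cite{CCR21}. We use no result of~\cite{JKSZ25,JKSZ26}. The classical facts that we do use are stated in Section~\ref{sec:setting}.

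\subsection{Outline of the paper}

Section~\ref{sec:setting} contains the setting and the theorem, and Section~\ref{sec:outlook} comments on the assumptions. In Section~\ref{sec:strategy} we derive the theorem from one lemma and three propositions, which are proved in Sections~\ref{sec:forward}--\ref{sec:finite-time}. The appendix contains an example and is not needed for the proof.

\section{Setting and main results}\label{sec:setting}

\subsection{Point-process formalism}

Let $\Omega$ be the set of locally finite subsets of $\R^d$, identified with simple counting measures. We write $\La\Subset\R^d$ for a bounded Borel set, $\abs{\La}$ for its volume, $\eta_\La:=\eta\cap\La$, and $N_\La(\eta)$ for the number of points of $\eta_\La$. The configurations in $\La$ form the space $\Omega_\La$, and $\mu_\La$ is the image of a measure $\mu$ under $\eta\mapsto\eta_\La$. The $\sigma$-algebras on $\Omega$ and $\Omega_\La$ are generated by the counting variables, and they are countably generated. A measurable function $F$ is \emph{$\La$-local} if $F(\eta)=F(\eta_\La)$, and $\Lcal$ is the set of bounded functions that are $\La$-local for some $\La\Subset\R^d$. We put
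\[
\mu[F]:=\int F\,\dd\mu,\qquad D_xF(\eta):=F(\eta+\delta_x)-F(\eta),\qquad \La_n:=[-n/2,n/2)^d .
\]

Let $\theta_x$ be the shift $y\mapsto y-x$, let $\Pcal_\theta$ be the set of translation-invariant probability measures on $\Omega$, and let $\pi$ be the Poisson point process of intensity one. If $\mu\in\Pcal_\theta$ has finite intensity $\rho(\mu):=\mu[N_{\La_1}]$, its \emph{reduced Palm measure} $\mu_0^!$ is the unique measure such that
\begin{equation}\label{eq:palm}
\mu\Big[\sum_{x\in\eta}G(x,\eta-\delta_x)\Big]=\int\dd x\ \mu_0^!\big[G(x,\theta_{-x}\,\cdot)\big],\qquad G\ge0\text{ measurable},
\end{equation}
see~\cite[Chapter~9]{LP17}. Its total mass is $\rho(\mu)$.

\subsection{Gibbs point processes}

Let $H$ be an energy functional on finite configurations, with conditional energies and birth rate
\[
H_\La(\eta):=\lim_{n\uparrow\infty}\big(H(\eta_{\La_n})-H(\eta_{\La_n\setminus\La})\big),\qquad
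b(x,\eta):=\lim_{n\uparrow\infty}\e^{-H(\eta_{\La_n}+\delta_x)+H(\eta_{\La_n})}.
\]
We assume that $b$ is measurable and that, for some constants $b_-,b_+,R\in(0,\infty)$,
\begin{equation}\label{eq:assumptions}
b_-\le b\le b_+,\qquad b(x,\eta)=b(0,\theta_x\eta),\qquad b(x,\eta)=b(x,\eta_{B_R(x)}),
\end{equation}
where $B_R(x)$ is the closed ball of radius $R$ around $x$. This is the setting of~\cite{JKSZ26} without the continuity assumption, and it includes the area interaction.

A probability measure $\nu$ on $\Omega$ is \emph{Gibbs} if, for every $\La\Subset\R^d$, the conditional law of $\eta_\La$ given $\eta_{\La^c}=\zeta$ has density $Z_\La(\zeta)^{-1}\e^{-H_\La(\cdot+\zeta)}$ with respect to $\pi_\La$, where $Z_\La(\zeta)$ is the normalization. The translation-invariant Gibbs measures form the set $\GG_\theta$. By the theorem of Georgii, Nguyen and Zessin~\cite{Geo76,NZ79}, $\nu$ is Gibbs if and only if
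\begin{equation}\label{eq:gnz}
\nu\Big[\sum_{x\in\eta}G(x,\eta-\delta_x)\Big]=\int\dd x\ \nu\big[b(x,\cdot)G(x,\cdot)\big],\qquad G\ge0\text{ measurable}.
\end{equation}
For $\nu=\pi$ and $b\equiv1$ this is the Mecke formula. Comparing~\eqref{eq:palm} with~\eqref{eq:gnz}, we see that for $\mu\in\Pcal_\theta$ of finite intensity,
\begin{equation}\label{eq:gibbs-palm}
\mu\in\GG_\theta\quad\Longleftrightarrow\quad\mu_0^!=b(0,\cdot)\mu .
\end{equation}

\subsection{Dynamics}

The process $(X_t)_{t\ge0}$ with formal generator
\[
\LL F(\eta):=\int_{\R^d}\dd x\ b(x,\eta)D_xF(\eta)+\sum_{x\in\eta}\big(F(\eta-\delta_x)-F(\eta)\big)
\]
is defined by the graphical representation of~\cite{GK06}. The points of $X_0$ receive independent unit-exponential lifespans. Independently, \emph{proposals} $(x,u,r,s)\in\R^d\times[0,b_+]\times(0,\infty)^2$ form a Poisson process of intensity $\dd x\,\dd u\,\e^{-r}\dd r\,\dd s$. If $u\le b(x,X_{s-})$, the proposal is accepted and a point lives at $x$ during $[s,s+r)$.

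This rule determines $X$, by an argument as in~\cite{Pen08}. Starting from a proposal at time $s$, the expected number of chains of $k$ further proposals that go back in time in spatial steps of length at most $R$ is $(b_+\abs{B_R}s)^k/k!$. This is summable, so each acceptance is decided by a finite recursion into the past. The construction commutes with translations. We write $(T_t)_{t\ge0}$ for the semigroup of $X$, so that $X_t$ has law $\mu T_t$ if $X_0$ has law $\mu$. By construction,
\begin{equation}\label{eq:sandwich}
X_0^{(t)}\subseteq X_t\subseteq X_0+P_t ,
\end{equation}
where $X_0^{(t)}$ keeps each point of $X_0$ independently with probability $\e^{-t}$, and $P_t$ is a Poisson process of intensity $b_+t$ that is independent of $X_0$.

\subsection{Main results}

For finite measures $P,Q$, let $I(P|Q):=P[\log(\dd P/\dd Q)]$ if $P\ll Q$, and $I(P|Q):=\infty$ otherwise. Put $I_\La(P|Q):=I(P_\La|Q_\La)$. Then
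\begin{equation}\label{eq:entropy-monotone}
I_\La(P|Q)\text{ increases with }\La,\qquad\text{and}\qquad\lim_{n\uparrow\infty}I_{\La_n}(P|Q)=I(P|Q).
\end{equation}
For probability measures this is~\cite[Propositions~15.5 and~15.6]{Geo11}, and the general case follows by normalization. Set
\[
\Psi(u,v):=(u-v)\log(u/v),\qquad u,v\ge0,
\]
with $\Psi(0,0):=0$, and $\Psi(u,v):=\infty$ if exactly one argument is zero. If $P,Q$ have densities $p,q$ with respect to a common measure, then $I(P|Q)+I(Q|P)$ is the integral of $\Psi(p,q)$. This sum is thus non-negative, and it vanishes only if $P=Q$.

\begin{definition}
We call $\mu\in\Pcal_\theta$ \emph{admissible} if $\rho(\mu)<\infty$ and $\mu_\La\ll\pi_\La$ for all $\La\Subset\R^d$.
\end{definition}

In~\cite{JKSZ26}, $\mu\in\Pcal_\theta$ is called \emph{regular} if each $\dd\mu_\La/\dd\pi_\La$ lies between positive constant multiples of $z_\La^{-N_\La}$ and $z_\La^{N_\La}$, for some $z_\La\in(0,\infty)$. Clearly, regular measures are admissible.

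For $\nu\in\GG_\theta$ and admissible $\mu$, the \emph{specific relative entropy} and the \emph{specific Fisher information} are
\[
\SpecEnt(\mu|\nu):=\liminf_{n\uparrow\infty}\frac{I_{\La_n}(\mu|\nu)}{\abs{\La_n}},\qquad
\Jcal(\mu|\nu):=\lim_{n\uparrow\infty}\frac{\Jcal_{\La_n}(\mu|\nu)}{\abs{\La_n}},
\]
where, with $g:=\dd\mu_\La/\dd\nu_\La$ and with $D_xg\,D_x\log g$ read as $\Psi(g(\cdot+\delta_x),g)$,
\[
\Jcal_\La(\mu|\nu):=\int_\La\dd x\int\nu_\La(\dd\eta)\ b(x,\eta)\,D_xg(\eta)\,D_x\log g(\eta).
\]
Finally, let
\[
\sigma(\mu):=I\big(b(0,\cdot)\mu\,\big|\,\mu_0^!\big)+I\big(\mu_0^!\,\big|\,b(0,\cdot)\mu\big)\in[0,\infty],\qquad \xi^\mu(s):=\sigma(\mu T_s).
\]

\begin{theorem}[de Bruijn identity]\label{thm:main}
Let $\nu\in\GG_\theta$ and let $\mu$ be admissible, for instance regular. For every $s\ge0$, the limit $\Jcal(\mu T_s|\nu)$ exists and equals $\xi^\mu(s)$. For every $t\ge0$,
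\begin{equation}\label{eq:debruijn}
\SpecEnt(\mu|\nu)=\SpecEnt(\mu T_t|\nu)+\int_0^t\Jcal(\mu T_s|\nu)\,\dd s=\SpecEnt(\mu T_t|\nu)+\int_0^t\xi^\mu(s)\,\dd s
\end{equation}
in $[0,\infty]$. For every $s\ge0$, we have $\xi^\mu(s)=0$ if and only if $\mu\in\GG_\theta$. In particular, $t\mapsto\SpecEnt(\mu T_t|\nu)$ is constant if $\mu\in\GG_\theta$. If $\mu\notin\GG_\theta$, it is strictly decreasing wherever it is finite: $\SpecEnt(\mu T_t|\nu)<\SpecEnt(\mu T_s|\nu)$ whenever $0\le s<t$ and the left-hand side is finite.
\end{theorem}

\begin{remark}
In~\cite{JKSZ26} the identity is stated for the difference $\SpecEnt(\mu|\nu)-\SpecEnt(\mu T_t|\nu)$. Whenever that difference is defined, the two forms are equivalent. Finiteness is thus implicit there, and it cannot be dropped from the last assertion: Appendix~\ref{sec:example} gives a regular $\mu$ with $\SpecEnt(\mu T_t|\nu)=\infty$ for all $t$.
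\end{remark}

\begin{remark}
Every $\mu\in\Pcal_\theta$ with $\SpecEnt(\mu|\nu)<\infty$ is admissible. Indeed, $I_\La(\mu|\nu)<\infty$ for arbitrarily large boxes $\La$. Hence $\mu_\La\ll\nu_\La\ll\pi_\La$, and $\mu[N_\La]\log2\le I_\La(\mu|\nu)+\log\nu[2^{N_\La}]$, which is finite by~\eqref{eq:gibbs-moment} below.
\end{remark}

\section{Outlook}\label{sec:outlook}

The proof that equilibrium is not reached in finite time uses neither translation invariance nor the lower bound $b_-$. In the proof of the identity, $b_-$ only serves to make the local densities of $\nu$ positive and to control the boundary terms. It would be interesting to know whether this control can be recovered for hard-core interactions, where $b$ may vanish.

\section{Proof strategy}\label{sec:strategy}

From now on, $\nu\in\GG_\theta$ is fixed and $K:=b_+/b_-$. Apart from~\eqref{eq:sandwich}, the following is all we need to know about the process.

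\begin{lemma}[Forward equation]\label{lem:forward}
If $\mu$ is a probability measure with $\mu[N_\La]<\infty$ for all $\La\Subset\R^d$, then
\begin{equation}\label{eq:forward}
(\mu T_t)[F]=\mu[F]+\int_0^t(\mu T_s)[\LL F]\,\dd s,\qquad F\in\Lcal,\ t\ge0 .
\end{equation}
If $\mu$ is admissible, then so is $\mu T_t$, and $\rho(\mu T_t)\le\rho(\mu)+b_+t$.
\end{lemma}

\subsection{The de Bruijn identity}

Define $\sigma_\La(\mu)$ like $\sigma(\mu)$, with $I_\La$ in place of $I$. For a box $\La=\La_n$, put
\[
S_\La(\mu):=\int_\La\sigma_{\La-x}(\mu)\,\dd x,\qquad\partial_R\La:=\{x\in\La\colon B_R(x)\not\subseteq\La\}.
\]
Up to a boundary term, $S_\La$ is the rate at which entropy is lost in $\La$.

\begin{proposition}\label{prop:window}
Let $\mu$ be admissible, $\La=\La_n$ and $t\ge0$. Then $s\mapsto S_\La(\mu T_s)$ is measurable, and
\[
I_\La(\mu|\nu)=I_\La(\mu T_t|\nu)+\int_0^tS_\La(\mu T_s)\,\dd s+\varepsilon_\La
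\]
for a real number $\varepsilon_\La$ with $\abs{\varepsilon_\La}\le\abs{\partial_R\La}\,t\,\big(\rho(\mu)+(1+t)b_+\big)\log K$.
\end{proposition}

\begin{proposition}\label{prop:limit}
Let $\mu$ be admissible. Then $0\le S_{\La_n}(\mu)\le\abs{\La_n}\sigma(\mu)$ for all $n$, and
\[
\lim_{n\uparrow\infty}\frac{S_{\La_n}(\mu)}{\abs{\La_n}}=\lim_{n\uparrow\infty}\frac{\Jcal_{\La_n}(\mu|\nu)}{\abs{\La_n}}=\sigma(\mu).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
By Lemma~\ref{lem:forward}, Proposition~\ref{prop:limit} applies to each $\mu T_s$. So $\Jcal(\mu T_s|\nu)=\xi^\mu(s)$, and the non-negative functions $s\mapsto S_{\La_n}(\mu T_s)/\abs{\La_n}$ converge to $\xi^\mu$ without exceeding it. By Fatou's lemma, their integrals over $[0,t]$ converge to that of $\xi^\mu$. Now divide the identity of Proposition~\ref{prop:window} by $\abs{\La_n}$ and take the lower limit. Since $\abs{\partial_R\La_n}/\abs{\La_n}\to0$, this gives~\eqref{eq:debruijn}.
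\end{proof}

\subsection{Equilibrium is not reached in finite time}

The next statement contains both the stationarity of Gibbs measures and the fact that they cannot be reached from elsewhere.

\begin{proposition}\label{prop:rigid}
Let $\mu$ be a probability measure on $\Omega$ such that $\gamma:=\mu T_{t_0}$ is Gibbs for some $t_0\ge0$. Then $\mu T_t=\gamma$ for all $t\ge0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
By~\eqref{eq:gibbs-palm}, $\xi^\mu(s)=0$ if and only if $\mu T_s\in\GG_\theta$. By Proposition~\ref{prop:rigid}, this holds if and only if $\mu\in\GG_\theta$. Hence $\xi^\mu$ vanishes identically if $\mu\in\GG_\theta$, and is positive everywhere otherwise. The last assertions follow from~\eqref{eq:debruijn}, applied to $\mu T_s$ over a time $t-s$.
\end{proof}

\section{The forward equation}\label{sec:forward}

\begin{proof}[Proof of Lemma~\ref{lem:forward}]
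Consider the filtration which at time $t$ reveals $X_0$, the coordinates $(x,u,s)$ of the proposals with $s\le t$, and those lifespans that have run out by time $t$. The process $X$ is adapted to it. In this filtration, proposals arrive with intensity $\dd x\,\dd u\,\dd s$ and, by lack of memory, each running lifespan ends at rate one. The births and the deaths therefore have compensators $b(x,X_{s-})\,\dd x\,\dd s$ and $X_{s-}(\dd x)\,\dd s$. If $F\in\Lcal$ is $\La$-local, then $F(X_t)-F(X_0)$ is the sum of the bounded increments $F(X_{s-}\pm\delta_x)-F(X_{s-})$ over the births and deaths in $\La$ up to time $t$. Their expected number is at most $\mu[N_\La]+2b_+t\abs{\La}$. Taking expectations gives~\eqref{eq:forward}.

Let $\mu$ be admissible. Then $\mu T_t\in\Pcal_\theta$, and~\eqref{eq:sandwich} gives the bound on the intensity. The law of a point process in $\La$ is absolutely continuous with respect to $\pi_\La$ if and only if, for every $k\geq1$ and every Lebesgue-null set $A\subseteq\La^k$, almost surely no $k$-tuple of distinct points of the process lies in $A$. By Fubini's theorem, this property passes from $X_0$ and $P_t$ to $X_0+P_t$. It is then inherited by the subconfiguration $X_t$.
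\end{proof}

\section{Entropy dissipation}\label{sec:entropy}

\subsection{Local densities}

Fix $\La=\La_n$ and let $\lambda:=\dd x\otimes\pi_\La$ on $\La\times\Omega_\La$. We write $DF$ for the function $(x,\eta)\mapsto D_xF(\eta)$. By the Gibbs property, $\nu_\La$ has the strictly positive density
\[
w(\eta):=\int\nu(\dd\omega)\,Z_\La(\omega_{\La^c})^{-1}\e^{-H_\La(\eta+\omega_{\La^c})}
\]
with respect to $\pi_\La$. For admissible $\mu$, define $f:=\dd\mu_\La/\dd\pi_\La$ and $g:=f/w$. On $\La\times\Omega_\La$, define
\begin{align*}
b^\nu(x,\eta)&:=w(\eta+\delta_x)/w(\eta),& p(x,\eta)&:=f(\eta+\delta_x),\\
b^\mu(x,\eta)&:=\int\mu(\dd\omega\,|\,\omega_\La=\eta)\,b(x,\omega),& q(x,\eta)&:=b^\mu(x,\eta)f(\eta).
\end{align*}
Thus $q$ and $p$ are the probability flows from $\eta$ to $\eta+\delta_x$ and back. By the Mecke formula, changing $f$ on a $\pi_\La$-null set changes $p$ only on a $\lambda$-null set.

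Adding a point $x\in\La$ multiplies the integrand of $w$ by $b(x,\eta+\omega_{\La^c})$. Hence $b^\nu(x,\eta)$, like $b^\mu(x,\eta)$, is an average of the values $b(x,\eta+\zeta)$ over configurations $\zeta$ outside $\La$. By~\eqref{eq:assumptions},
\begin{equation}\label{eq:rates}
b_-\le b^\mu,b^\nu\le b_+,\qquad\text{and}\qquad b^\mu=b^\nu=b\quad\text{if }x\notin\partial_R\La .
\end{equation}

\begin{lemma}\label{lem:flows}
For bounded $\La$-local $F$, we have $\mu[\LL F]=-\lambda[(p-q)DF]$. For almost every $x\in\La$,
\[
\pi_\La\big[\Psi(p,q)(x,\cdot)\big]=\sigma_{\La-x}(\mu),\qquad\pi_\La\big[(p+q)(x,\cdot)\big]\le\rho(\mu)+b_+ .
\]
\end{lemma}

\begin{proof}
Let $G$ be bounded and measurable on $\La\times\Omega_\La$. The Mecke formula and~\eqref{eq:palm} give the first line below. The definition of $b^\mu$ and translation invariance give the second:
\begin{align*}
\lambda[pG]&=\mu\Big[\sum_{x\in\eta_\La}G(x,\eta_\La-\delta_x)\Big]=\int_\La\dd x\ \mu_0^!\big[G(x,(\theta_{-x}\,\cdot)_\La)\big],\\
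\lambda[qG]&=\int_\La\dd x\ \mu\big[b(x,\eta)G(x,\eta_\La)\big]=\int_\La\dd x\ \big(b(0,\cdot)\mu\big)\big[G(x,(\theta_{-x}\,\cdot)_\La)\big].
\end{align*}
The middle expressions with $G=DF$ prove the first claim. Since the $\sigma$-algebra of $\Omega_\La$ is countably generated, the last expressions show that, for almost every $x$, the measures $p(x,\cdot)\pi_\La$ and $q(x,\cdot)\pi_\La$ are the images of $(\mu_0^!)_{\La-x}$ and $(b(0,\cdot)\mu)_{\La-x}$ under the bijection $\theta_{-x}$. Comparing relative entropies and total masses proves the other two claims.
\end{proof}

\subsection{Entropy dissipation in a bounded window}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Let $f_s,g_s,p_s,q_s$ be the functions associated with $\mu T_s$, and put $j_s:=p_s-q_s$. As densities of kernels on a countably generated $\sigma$-algebra, they can be chosen jointly measurable in all variables. By Lemma~\ref{lem:flows}, $S_\La(\mu T_s)=\lambda[\Psi(p_s,q_s)]$, which is therefore measurable in $s$.

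\medskip\noindent\textit{1. The density is a time integral.} Put
\[
u_s(\eta):=\int_\La j_s(x,\eta)\,\dd x-\sum_{x\in\eta}j_s(x,\eta-\delta_x).
\]
By the Mecke formula and Lemma~\ref{lem:flows}, we have $\pi_\La[\abs{u_s}]\le2\abs{\La}(\rho(\mu T_s)+b_+)$ and
\begin{equation}\label{eq:divergence}
\pi_\La[Fu_s]=-\lambda[j_sDF]=(\mu T_s)[\LL F]
\end{equation}
for all bounded $\La$-local $F$. So~\eqref{eq:forward} says that $f_0+\int_0^tu_s\,\dd s$ is a version of $f_t$, for each $t$. We use this version from now on. For $\pi_\La$-almost every $\eta$, the function $s\mapsto g_s(\eta)$ is then absolutely continuous, with derivative $u_s(\eta)/w(\eta)$.

\medskip\noindent\textit{2. The chain rule.} Let $\ell_k$ be the logarithm truncated to $[-k,k]$, with $\ell_k:=-k$ on $(-\infty,0]$, and let $\phi_k(r):=\int_1^r\ell_k(r')\,\dd r'$. Since $\phi_k$ is continuously differentiable,
\[
\phi_k(g_t)-\phi_k(g_0)=\int_0^t\ell_k(g_s)\,\frac{u_s}{w}\,\dd s\qquad\pi_\La\text{-almost everywhere}.
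\]
Integrate against $\nu_\La=w\pi_\La$. As $\ell_k$ is bounded, Fubini's theorem and~\eqref{eq:divergence} give
\begin{equation}\label{eq:truncated}
\nu_\La[\phi_k(g_0)]=\nu_\La[\phi_k(g_t)]+\int_0^t\lambda\big[j_s\,D\ell_k(g_s)\big]\,\dd s .
\end{equation}

\medskip\noindent\textit{3. Removing the truncation.} For $r\ge0$ we have $0\le\phi_k(r)\uparrow r\log r-r+1$. Hence the first two terms of~\eqref{eq:truncated} converge to $I_\La(\mu|\nu)$ and $I_\La(\mu T_t|\nu)$. Next, $D\ell_k(g_s)$ never changes sign as $k$ grows, and its modulus increases. The positive and negative parts of $j_sD\ell_k(g_s)$ therefore increase to those of
\[
j_s\,D\log g_s=(p_s-q_s)\log\frac{p_s}{b^\nu f_s}=\Psi(p_s,q_s)+j_s\log\frac{b^{\mu T_s}}{b^\nu}.
\]
Here all expressions are read as $0$ if $p_s=q_s=0$, and as $+\infty$ if exactly one of $p_s,q_s$ vanishes. By~\eqref{eq:rates}, the last term is zero for $x\notin\partial_R\La$, and its modulus is at most $(p_s+q_s)\log K$. By Lemma~\ref{lem:flows},
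\[
\lambda\Big[\Big\lvert j_s\log\frac{b^{\mu T_s}}{b^\nu}\Big\rvert\Big]\le\abs{\partial_R\La}\,\big(\rho(\mu T_s)+b_+\big)\log K .
\]
Since $\Psi\ge0$, the negative part of $j_sD\log g_s$ is thus integrable with respect to $\dd s\otimes\lambda$ on $[0,t]$. Monotone convergence, applied to both parts in~\eqref{eq:truncated}, proves the claim with $\varepsilon_\La:=\int_0^t\lambda[j_s\log(b^{\mu T_s}/b^\nu)]\,\dd s$.
\end{proof}

\subsection{Thermodynamic limit}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
The bound $S_{\La_n}(\mu)\le\abs{\La_n}\sigma(\mu)$ is immediate from~\eqref{eq:entropy-monotone}. Since $g(\eta+\delta_x)=p/(b^\nu w)$ and $\Psi$ is homogeneous of degree one,
\[
\Jcal_\La(\mu|\nu)=\lambda\Big[\frac{b}{b^\nu}\,\Psi(p,b^\nu f)\Big].
\]
By~\eqref{eq:rates}, this integrand equals $\Psi(p,q)$ for $x\notin\partial_R\La$.

Let $n>l>2R$. If $x\in\La_{n-l}$, then $x\notin\partial_R\La_n$ and $\La_l\subseteq\La_n-x$. By Lemma~\ref{lem:flows} and~\eqref{eq:entropy-monotone}, both $S_{\La_n}(\mu)$ and $\Jcal_{\La_n}(\mu|\nu)$ are at least $(n-l)^d\sigma_{\La_l}(\mu)$. Letting $n\uparrow\infty$ and then $l\uparrow\infty$, we find that both lower limits are at least $\sigma(\mu)$.

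It remains to bound $\Jcal_\La$ from above when $\sigma(\mu)<\infty$. For $u,v>0$ we have $(u\wedge v)\abs{\log(u/v)}\le u\vee v$, and hence $(u\vee v)\abs{\log(u/v)}\le\Psi(u,v)+u\vee v$. So, if $v/K\le v'\le Kv$,
\[
\Psi(u,v')\le K(u\vee v)\big(\abs{\log(u/v)}+\log K\big)\le K^2\big(\Psi(u,v)+u+v\big).
\]
The resulting bound on $\Psi(u,v')$ is trivial if $uv=0$. We apply it for $x\in\partial_R\La$, with $(u,v,v')=(p,q,b^\nu f)$. By Lemma~\ref{lem:flows},
\[
\Jcal_\La(\mu|\nu)\le\abs{\La}\,\sigma(\mu)+K^3\abs{\partial_R\La}\,\big(\sigma(\mu)+\rho(\mu)+b_+\big).
\]
Divide by $\abs{\La}$ and let $n\uparrow\infty$.
\end{proof}

\section{Gibbs measures and finite times}\label{sec:finite-time}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Fix $t_1\ge t_0$ and put $v:=\abs{B_R}$. All times below lie in $[0,t_1]$.

\medskip\noindent\textit{1. Exponential moments.} Let $\Delta\Subset\R^d$. By~\eqref{eq:gnz} and induction, the $k$-th factorial moment of $N_\Delta$ under $\gamma$ is at most $(b_+\abs{\Delta})^k$. Therefore
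\begin{equation}\label{eq:gibbs-moment}
\gamma\big[(1+z)^{N_\Delta}\big]\le\e^{zb_+\abs{\Delta}},\qquad z\ge0 .
\end{equation}
The two inclusions in~\eqref{eq:sandwich} give
\[
\mu\big[2^{N_\Delta}\big]\le\gamma\big[(1+\e^{t_0})^{N_\Delta}\big]\qquad\text{and}\qquad(\mu T_s)\big[2^{N_\Delta}\big]\le\e^{b_+s\abs{\Delta}}\mu\big[2^{N_\Delta}\big].
\]
So $(\mu T_s+\gamma)[2^{N_\Delta}]\le2\e^{A\abs{\Delta}}$ with $A:=b_+(\e^{t_0}+t_1)$, and in particular~\eqref{eq:forward} applies to $\mu$. Since $N\1_{N>L}\le2^{1+N-L/2}$, there is a constant $M>0$ such that
\begin{equation}\label{eq:tail}
(\mu T_s+\gamma)\big[N_\Delta\1_{N_\Delta>Mn}\big]\le\e^{-n}\qquad\text{whenever }n\ge1\text{ and }\abs{\Delta}\le nv .
\end{equation}

\medskip\noindent\textit{2. One application of the generator.} For integers $m\ge1$, let $\Acal_m$ be the set of functions $F$ with $\abs{F}\le1$ that are $\Delta$-local for some $\Delta\Subset\R^d$ with $\abs{\Delta}\le mv$. Put
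\[
a_m(s):=\sup_{F\in\Acal_m}\abs{(\mu T_s-\gamma)[F]}\le2 .
\]
This is a supremum of continuous functions of $s$, so it is measurable.

Let $m\le n$ and let $F\in\Acal_m$ be $\Delta$-local with $\abs{\Delta}\le mv$. The birth part of $\LL F$ is an integral over $x\in\Delta$ of the functions $b(x,\cdot)D_xF$. Each of them is $(\Delta\cup B_R(x))$-local and lies in $2b_+\Acal_{m+1}$. The death part is $\Delta$-local and bounded by $2N_\Delta$, so its product with $\1_{N_\Delta\le Mn}$ lies in $2Mn\,\Acal_{m+1}$. The rest of the death part is controlled by~\eqref{eq:tail}. Finally, $\gamma[\LL F]=0$ by~\eqref{eq:gnz}. Altogether, with $C:=2(b_+v+M+1)$,
\begin{equation}\label{eq:one-step}
\abs{(\mu T_s)[\LL F]}=\abs{(\mu T_s-\gamma)[\LL F]}\le Cn\big(a_{m+1}(s)+\e^{-n}\big).
\end{equation}

\medskip\noindent\textit{3. Gr\"onwall's inequality.} Suppose that $\mu T_\tau=\gamma$ at some time $\tau$. Fix $n$ and put
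\[
W(s):=\e^{-n}+\max_{1\le m\le n}\e^{-m}a_m(s).
\]
Then $\e^{-m}(a_{m+1}+\e^{-n})\le3W$ for all $m\le n$. For $m<n$ this follows from the definition of $W$, and for $m=n$ from $a_{n+1}\le2$. Hence~\eqref{eq:forward} and~\eqref{eq:one-step} give, for $t$ on either side of $\tau$,
\[
W(t)\le\e^{-n}+3Cn\,\Big\lvert\int_\tau^tW(s)\,\dd s\Big\rvert .
\]
By Gr\"onwall's inequality,
\[
a_m(t)\le\e^mW(t)\le\e^m\,\e^{-n(1-3C\abs{t-\tau})},\qquad m\le n .
\]
Letting $n\uparrow\infty$ shows that $a_m(t)=0$ for all $m$ if $\abs{t-\tau}<1/(3C)$. For these $t$, the measures $\mu T_t$ and $\gamma$ agree on $\Lcal$ and are thus equal. The constant $C$ does not depend on $\tau$, so finitely many such steps from $\tau=t_0$ cover $[0,t_1]$. As $t_1$ was arbitrary, the proof is complete.
\end{proof}

\appendix

\section{A regular measure of infinite specific entropy}\label{sec:example}

Let $d=1$ and $H\equiv0$, so that $\nu=\pi$. For $k\ge1$, put $m_k:=2^{4^k}$ and define $\mu^{(k)}\in\Pcal_\theta$ as follows. Cut $\R$ into blocks of length $2k$, the blocks into unit cells, and each cell into $m_k$ equal subintervals. Pair each cell in the first half of a block with its translate by $k$, and sample from $\pi$. Whenever two paired cells contain exactly one point each, resample the second point uniformly from the translate by $k$ of the subinterval that contains the first. Finally, shift the configuration by an independent uniform element of $[0,2k)$.

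Before the shift, distinct pairs of cells are independent, each single cell is Poisson, and each pair has density at most $m_k$. Hence $\mu^{(k)}$ has bounded local densities, and it agrees with $\pi$ on sets of diameter less than $k-1$. The local densities of
\[
\mu:=\tfrac12\pi+\sum_{k\ge1}2^{-k-1}\mu^{(k)}
\]
are therefore bounded from above and at least $1/2$, so $\mu$ is regular.

Let $E_k$ be the event that $[0,4k)$ contains points $x<y$ with $\abs{y-x-k}\le1/m_k$. The Mecke formula gives $\pi(E_k)\le8k/m_k$. The interval $[0,4k)$ always contains a pair of cells. With probability $\e^{-2-2t}$, these hold one point each and both points survive until time $t$. So $(\mu T_t)(E_k)\ge2^{-k-1}\e^{-2-2t}$. Relative entropy with respect to $\pi$ is superadditive over disjoint intervals, and $I(P|Q)\ge P(E)\log(1/Q(E))-\log2$ for probability measures $P,Q$ and any event $E$. Thus, for every $t\geq0$,
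\[
\SpecEnt(\mu T_t|\pi)\ge\frac{I_{[0,4k)}(\mu T_t|\pi)}{4k}\ge\frac{2^{-k-1}\e^{-2-2t}\log(m_k/8k)-\log2}{4k}\xrightarrow[k\uparrow\infty]{}\infty .
\]

\end{document}
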